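# Exact classification of accretion disk images of dense cores

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the images of a thin accretion disk around a transparent, static, spherically symmetric dense core. Suppose that the Gaussian curvature of the optical metric is positive and nonincreasing in a central region and negative outside it. We prove that the total angle swept by a light ray then has a single peak, for every source radius. The hypothesis holds for the Buchdahl spacetime at every compactness $0<a<2$, for every perfect fluid obeying the Beig–Simon inequality, and for every star with a concave density profile. Consequently, apart from two explicit transition values, each higher-order image of a source ring is exactly two nested loops, a single crescent, or absent. One number, the height of the peak, fixes the number of images and the cutoff angles at all inclinations. Just below the critical compactness $a_0$ of the Buchdahl core, the highest image order grows as $2.75\,(a_0-a)^{-1/4}$. Finally, we construct smooth perfect fluids that satisfy all standard energy conditions, have no photon sphere, and produce arbitrarily many loops of a given order. Energy conditions alone therefore do not enforce the double-loop structure.

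## I. Introduction

Horizon-scale images of M87* and Sagittarius A* [1] have made it possible to compare black holes with horizonless alternatives through the light that surrounds them [2]. A basic observable is the set of isoradial curves, the images of one ring of a thin disk. For a Schwarzschild black hole, each image order contributes one loop [3].

Horizonless objects behave differently, because light that enters the central region comes out again. Gyulchev et al. found double images around strongly naked singularities and conjectured that they are a general feature of spacetimes without a photon sphere [4]. Igata, Omamiuda, and Takamori [5] studied the regular Buchdahl perfect fluid [6]. For a sample of compactness values and two inclinations, they found double loops, sometimes a crescent of highest order, and a cutoff angle that limits the crescent. They suggested that these features are universal. Related structures have since been computed for other regular compact objects [7] and for boson stars [8].

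These findings rest on the shape of a numerically computed curve, the swept angle as a function of the impact parameter. The analytic results known to us do not control this curve globally. Hasse and Perlick gave criteria for infinitely many images [9]. Strong-deflection expansions describe rays close to a photon sphere [10] or a degenerate photon sphere [11]. Tsupko, Aratore, and Perlick adopted monotonicity of the deflection as a hypothesis for rays outside a photon sphere, and discussed its possible failure [12]. The peak of the deflection angle is also the rainbow angle of wave scattering by a star [13].

In this paper, we prove that the curve has a single peak for a large class of dense cores. We use the Gaussian curvature of the optical metric, whose role in lensing was emphasized by Gibbons and Werner [14]. The closest geometric result is Theorem B of Tanaka, Akamatsu, Sinclair, and Yamaguchi [15]. They considered surfaces of revolution with a closed geodesic parallel whose curvature first decreases and then stays nonpositive, and showed that cut loci lie on the opposite meridian. That conclusion concerns the first half-turn of a geodesic, whereas higher-order images involve arbitrarily many half-turns. Our strategy is to show, through a cubic integral of the linearized solution, that all stationary points bend the same way. This device is familiar from exact multiplicity results for boundary value problems [16].

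The paper is organized as follows. Section II defines the class of spacetimes and derives matter conditions that imply membership. Section III proves the single-peak theorem. Section IV recalls the map from the disk to the screen. Section V classifies the images, gives their number near critical compactness, and shows where universality fails. Section VI concludes, and the appendices contain two proofs.

We set $G=c=1$. Decimal constants are rounded values of the exact expressions given in the text.

## II. Dense cores: optical metric, curvature, and matter conditions

Consider an asymptotically flat spacetime with a regular center,

$$ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,$$

where the lapse $N>0$ and the areal radius $r$ depend on $l$. In its orbital plane, a light ray is a geodesic of the optical metric $d\sigma^2+h^2d\phi^2$, with $d\sigma=dl/N$ and $h=r/N$. We define

$$v=\frac{dh}{d\sigma},\qquad K=-\frac1h\frac{dv}{d\sigma},\tag{1}$$

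so that $K$ is the Gaussian curvature. We have $h(0)=0$ and $v(0)=v(\infty)=1$. We assume that $v$ is continuous and that $K$ is bounded and $C^1$ away from finitely many radii. A density jump at a stellar surface is thus allowed.

We call the spacetime **single-core** if there is a radius $\sigma_0>0$ such that

- $K$ is $C^1$, positive, and nonincreasing for $\sigma<\sigma_0$;
- $K<0$ for $\sigma>\sigma_0$.

In such a spacetime, $v$ decreases to $v_0=v(\sigma_0)$ and then increases. Circular photon orbits are the zeros of $v$. There are none if $v_0>0$. If $v_0<0$, there is one antiphoton sphere and one photon sphere $\sigma_p>\sigma_0$, and the two merge at $\sigma_p=\sigma_0$ when $v_0=0$. For $v_0\le0$, let $b_c=h(\sigma_p)$ and let $\sigma_-$ be the smallest radius at which $h=b_c$. For $v_0>0$, set $\sigma_-=\infty$.

We now take a perfect fluid that fills space or is surrounded by vacuum. In its interior we assume $p>0$, $2m<r$, and a positive, nonincreasing, $C^2$ density $\rho$. With $g=N_l/N$, Einstein's equations give

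$$r_l^2=1-\frac{2m}{r},\qquad \frac{dm}{dr}=4\pi r^2\rho,\qquad \frac{g\,r_l}{r}=\frac{m}{r^3}+4\pi p,$$

$$g_l+g^2+\frac{2g\,r_l}{r}=4\pi(\rho+3p),\qquad p_l=-(\rho+p)g.$$

Since $v=r_l-rg$ and $r_{ll}=m/r^2-4\pi r\rho$, Eq. (1) becomes

$$K=N^2\Big[8\pi(\rho+p)-\frac{2m}{r^3}-g^2\Big].\tag{2}$$

The field equations also give $g_l=K/N^2-4\pi(\rho+p)$. When Eq. (2) is differentiated, all pressure terms therefore cancel:

$$\frac{dK}{dr}=N^2\frac{d}{dr}\Big(8\pi\rho-\frac{2m}{r^3}\Big)=N^2\Big(8\pi\frac{d\rho}{dr}+\frac{6\delta}{r}\Big),\tag{3}$$

where

$$\delta=\frac{m}{r^3}-\frac{4\pi\rho}{3}=\frac{4\pi}{3r^3}\int_0^r r'^3\Big|\frac{d\rho}{dr'}\Big|\,dr'\ge0.\tag{4}$$

If $\delta=0$ at some radius, then $\rho$ is constant up to that radius. There $dK/dr=0$ and $K=K(0)>0$. We next give two conditions, each of which ensures

$$K\ge0\ \text{ and }\ \delta>0\quad\Longrightarrow\quad dK/dr<0.\tag{5}$$

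**Condition (A).** The function $r^3|d\rho/dr|$ is nondecreasing in the fluid.

This holds for every concave density profile, including uniform stars and the Tolman VII profile $\rho\propto1-r^2/r_{\rm surf}^2$. If $\delta>0$, Eq. (4) gives $\delta<\frac{4\pi}{3}r|d\rho/dr|$, and Eq. (3) gives (5).

**Condition (B).** The fluid has a $C^2$ equation of state $\rho(p)$ that obeys the Beig–Simon inequality [17],

$$I\equiv\frac{\kappa^2}{5}+2\kappa+(\rho+p)\frac{d\kappa}{dp}\le0,\qquad \kappa=\frac{\rho+p}{\rho+3p}\,\frac{d\rho}{dp}.$$

Put $\nu=\ln N$, $W=g^2$, and $\mu=\frac{4\pi}{3}(\rho+3p)$. The field equations become

$$(\ln r)_\nu=\frac{\delta+\mu}{W},\qquad W_\nu=2(\mu-2\delta-W),$$

$$\delta_\nu=\kappa\mu-\frac{3\delta(\delta+\mu)}{W},\qquad \kappa_\nu=\frac{\kappa^2}{5}+2\kappa-I.$$

For $Y=\kappa W-5\delta$, substitution gives

$$Y_\nu=\Big[\frac\kappa5-\frac{3(\delta+\mu)}{W}\Big]Y-IW.$$

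Thus $r^3Y\exp(-\frac15\int\kappa\,d\nu)$ is nondecreasing. It vanishes at the center, so $\kappa W\ge5\delta$. An inequality of this type underlies the uniqueness theorem of Ref. [17]. Equations (2) and (3) now yield

$$K=N^2(4\mu-2\delta-8\pi p-W),$$

$$K_\nu=\frac{6N^2}{W}\big[\delta(\delta+\mu)-\mu\kappa W\big]\le\frac{6N^2\delta}{W}(\delta-4\mu).$$

If $K\ge0$, the first line gives $\delta\le2\mu$, and the second gives (5).

By (5), $K$ is nonincreasing while it is positive, and it can cross zero only downward. It cannot stay positive, because $v(\infty)=v(0)$. In a vacuum exterior, Eq. (2) gives $K<0$. We have proved the following.

**Proposition 1.** *A perfect fluid satisfying (A) or (B) is single-core.*

In the Buchdahl spacetime, with isotropic radius $\bar r$, core radius $R$, and mass $M=aR$, one has [5,6]

$$f=\frac{a}{2\sqrt{1+\bar r^2/R^2}},\qquad N=\frac{1-f}{1+f},\qquad r=\bar r(1+f)^2,$$

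$$\rho=\frac{24f^5}{\pi a^4R^2(1+f)^5},\qquad \frac p\rho=\frac{f}{3(1-f)}.$$

Hence $\rho\propto(1-N)^5$, $\kappa=10N^2/(1-N^2)$, and $I=0$. The spacetime is single-core for every $0<a<2$. Explicitly,

$$v=\frac{d\ln h}{d\ln\bar r}=1-q(f)\Big(1-\frac{4f^2}{a^2}\Big),\qquad q(f)=\frac{2f(2-f)}{1-f^2}.\tag{6}$$

The equation $v=0$ reads $a^2=8f^3(2-f)/(4f-f^2-1)$. The least positive value of its right side on $(0,1)$ occurs at the root $f_0\approx0.41164$ of $f^3-7f^2+10f-3$. This recovers the critical compactness of Refs. [5,18], $a_0\approx1.36297$. The degenerate photon sphere lies at $\bar r_0\approx0.968M$.

## III. Gravitational lensing in single-core spacetimes

Place the source at $\sigma_s>0$ and the observer at infinity. For impact parameter $b$, write $S=\sqrt{h^2-b^2}$. A ray without a turning point, which we call direct, sweeps the angle

$$\Phi_d(b)=\int_{\sigma_s}^\infty\frac{b\,d\sigma}{hS}.$$

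This is strictly increasing in $b$. A turning ray has a pericenter $\sigma_P$, where $h=b$ and $v=v_P>0$. It consists of two legs, and it sweeps

$$\Phi=\Phi_1+\Phi_2,\qquad \Phi_i(b)=\int_{\sigma_P}^{\sigma_i}\frac{b\,d\sigma}{hS},\qquad\sigma_1=\sigma_s,\quad\sigma_2=\infty.$$

We first compute the $b$ derivatives for one leg. Let $s\in(0,L)$ be optical length measured from the pericenter, with $L=\infty$ on the observer's leg. A dot denotes $d/ds$. Then $\dot\sigma=S/h$, $\dot S=v$, and $\dot v=-KS$. Define

$$U=\int_s^L\frac{ds'}{S^2},\qquad J=SU,\qquad \mathcal M=S^2U^3.$$

These functions are positive for $s<L$ and satisfy

$$\dot J=vU-\frac1S,\qquad \ddot J=-KJ,\qquad \dot{\mathcal M}=U^2(2S\dot J-1).\tag{7}$$

The part of a leg in $\sigma>\sigma_0$, if any, extends to the end of the leg, and $\ddot J>0$ on it. At the end, $\dot J=-1/S<0$ if $L$ is finite, and $\dot J\to0$ if $L=\infty$. Therefore

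$$\dot J<0\quad\text{and}\quad\dot{\mathcal M}<0\qquad\text{wherever }\sigma>\sigma_0.\tag{8}$$

Split the leg at $s=\epsilon$, where $h=h_\epsilon$. Let $w=1/v$, regarded as a function of $h$ near the pericenter, so that $w'=Kh/v^3$. The substitution $h=b\sec\vartheta$ turns the inner part into

$$\int_0^{\vartheta_\epsilon}w(b\sec\vartheta)\,d\vartheta,\qquad\cos\vartheta_\epsilon=b/h_\epsilon.\tag{9}$$

We differentiate both parts in $b$ at fixed $h_\epsilon$, using $\partial_b\vartheta_\epsilon=-1/S$. This gives

$$\Phi_i'=U-\frac1{vS}+O(\epsilon),\tag{10}$$

$$\Phi_i''=3b\int_\epsilon^L\frac{ds}{S^4}-\frac{b}{vS^3}-\frac{Kh^2}{bv^3S}+O(\epsilon).\tag{11}$$

Quantities outside the integral are evaluated at $s=\epsilon$. The remainders are the integrals of $w'\sec\vartheta$ and $w''\sec^2\vartheta$ over $(0,\vartheta_\epsilon)$. Thus $\Phi$ is $C^1$ on turning rays, and it is $C^2$ when $\sigma_P<\sigma_0$.

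Equation (10) implies, at $s=\epsilon$,

$$\dot J=v\Phi_i'+O(\epsilon),\qquad J=\frac1v+S\Phi_i'+O(\epsilon^2).\tag{12}$$

If $\sigma_P\ge\sigma_0$, then $\dot J$ is negative and increasing on both legs, so $\Phi'<0$. Stationary points of $\Phi$ therefore have $\sigma_P<\sigma_0$, and we now restrict to this case.

Consider

$$\Xi=v^2U^3-\frac{3vU^2}{S}+\frac{3U}{S^2}.$$

Direct differentiation gives $\dot\Xi=-3S^{-4}-K\dot{\mathcal M}$. Both $\Xi$ and $\mathcal M$ vanish at $s=L$. With $K_P=K(\sigma_P)$, it follows that

$$3\int_\epsilon^L\frac{ds}{S^4}=\Xi(\epsilon)+K_P\mathcal M(\epsilon)+\int_\epsilon^L(K_P-K)\dot{\mathcal M}\,ds.$$

Near the pericenter, $\Xi=(\dot J^3+S^{-3})/v$ and $\mathcal M=J^3/S$. Equation (11) therefore becomes

$$\frac{\Phi_i''}{b}=\frac{\dot J^3}{v}+\frac1S\Big(K_PJ^3-\frac{Kh^2}{b^2v^3}\Big)+\int_\epsilon^L(K_P-K)\dot{\mathcal M}\,ds+O(\epsilon).$$

Here $K=K_P+O(\epsilon^2)$ and $h^2=b^2+O(\epsilon^2)$. Inserting Eq. (12) and letting $\epsilon\to0$, we obtain the exact identity

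$$\boxed{\ \frac{\Phi_i''}{b}=v_P^2(\Phi_i')^3+\frac{3K_P}{v_P^2}\Phi_i'+\mathcal R_i,\qquad \mathcal R_i=\int_0^L(K_P-K)\dot{\mathcal M}\,ds.\ }\tag{13}$$

To find the sign of $\mathcal R_i$, let $s_0$ be the length at which the leg reaches $\sigma_0$, or let $s_0=L$ if it ends earlier. We integrate by parts on $(0,s_0)$. The boundary term at zero vanishes because $(K_P-K)\mathcal M=O(s)$. Hence

$$\mathcal R_i=\int_0^{s_0}\mathcal M\dot K\,ds-K(s_0^-)\,\mathcal M(s_0)-\int_{s_0}^LK\dot{\mathcal M}\,ds.$$

By the single-core property and (8), each of the three contributions is nonpositive. The last is strictly negative on the observer's leg.

At a stationary point of $\Phi$ we have $\Phi_1'=-\Phi_2'$. The terms of Eq. (13) that are odd in $\Phi_i'$ then cancel between the legs, leaving

$$\Phi'=0\quad\Longrightarrow\quad\Phi''=b(\mathcal R_1+\mathcal R_2)<0.\tag{14}$$

It follows that an interval of turning rays contains at most one stationary point, since two maxima would enclose a minimum. It contains none if $\Phi\to\infty$ at one of its ends.

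It remains to examine the ends of these intervals. As $b\to0$, Eq. (9) with $h_\epsilon$ fixed shows that each leg tends to $\pi/2$, so $\Phi\to\pi$. Near a photon sphere, $h^2-b_c^2=O((\sigma-\sigma_p)^2)$. By Fatou's lemma, the sweep of rays that approach or cross $\sigma_p$ diverges as $b\to b_c$. Writing $h_s=h(\sigma_s)$, we have three cases.

1. **$\sigma_s<\sigma_-$.** All rays escape. The turning rays fill $0<b<h_s$ and join the direct rays continuously at $b=h_s$. As $b\to h_s$, Eq. (10) with $\epsilon=L$ gives $\Phi_1'\to-\infty$, while $\Phi_2'$ stays bounded. Thus $\Phi$ either decreases throughout $(0,h_s)$ or has one interior maximum.

2. **$\sigma_s>\sigma_p$.** The turning rays fill $(0,b_c)$ and $(b_c,h_s)$. On the first interval, $\Phi$ increases from $\pi$ to $\infty$. On the second, it decreases from $\infty$ and joins the direct rays.

3. **$\sigma_-\le\sigma_s\le\sigma_p$.** Only rays with $b<b_c$ escape. As $b$ increases to $b_c$, $\Phi_d$ increases from $0$ to $\infty$, and $\Phi$ increases from $\pi$ to $\infty$.

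We now order the rays by their emission angle, measured from the outward radial direction. In this order, $b$ first increases along the direct rays and then decreases along the turning rays. We write $\Phi$ for the sweep of either kind of ray.

**Theorem 1.** *In a single-core spacetime, for every source radius there is a number $\Phi_*\in[\pi,\infty]$ with the following properties.*

1. *The escaping rays form an outer branch, on which $\Phi$ increases strictly from $0$ to $\Phi_*$, followed by an inner branch, on which it decreases strictly from $\Phi_*$ to $\pi$.*
2. *$\Phi_*=\infty$ if and only if $\sigma_s\ge\sigma_-$. If $\pi<\Phi_*<\infty$, the peak is a nondegenerate maximum at some $b=b_*$.*
3. *Each value in $(\pi,\Phi_*)$ is taken by exactly two rays, and their impact parameters satisfy $b_{\rm in}<b_{\rm out}$.*

Only the last inequality remains to be checked. It is immediate if the outer ray turns. If that ray is direct, $b_{\rm out}\le b_{\rm in}$ would give $\Phi_d(b_{\rm out})\le\Phi_d(b_{\rm in})<\Phi(b_{\rm in})$, a contradiction.

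The derivation of (14) also applies when both legs are infinite, in which case $\Phi\to\pi$ as $b\to\infty$. A single-core spacetime without a photon sphere therefore has a positive deflection angle with exactly one stationary point, that is, a single rainbow angle.

## IV. Formulation of disk imaging

We use the construction of Luminet [3] in the conventions of Ref. [5]. The disk is equatorial, and the observer has inclination $0<\theta_0<\pi/2$. The screen carries polar coordinates $(b,\alpha)$, with $\alpha=0$ pointing downward. A ray belongs to the image of order $n$ if it crosses the equatorial plane $n$ times after emission. Spherical trigonometry gives

$$\Phi=n\pi+\gamma,\qquad\cot\gamma=\tan\theta_0\cos\alpha,\qquad\cos\gamma=\sin\theta_0\cos\varphi,\tag{15}$$

with $0<\gamma<\pi$. Here $\varphi$ is the azimuth of the source point for even $n$ and of its antipode for odd $n$, measured from the observer's meridian. As $\alpha$ goes once around the screen, $\varphi$ goes once around the ring.

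As $|\alpha|$ increases from $0$ to $\pi$, the sweep required by Eq. (15) increases strictly from $\Phi_n^-$ to $\Phi_n^+$, where

$$\Phi_n^\pm=\Big(n+\frac12\Big)\pi\pm\theta_0.$$

These windows are disjoint. The window for $n=0$ lies below $\pi$, and all the others lie above $\pi$.

## V. Disk imaging results and gravitational lensing signatures

By Theorem 1, a required sweep below $\pi$ is realized by exactly one ray. A required sweep above $\pi$ is realized by two, one, or no rays, according as it is below, equal to, or above $\Phi_*$. On each branch, $b$ depends continuously on the sweep. Equation (15) therefore gives a complete classification.

**Theorem 2.** *In a single-core spacetime, the primary image of any source ring is one loop around the center of the screen. For $n\ge1$, the image of order $n$ is as follows.*

1. *If $\Phi_*>\Phi_n^+$, it consists of exactly two disjoint nested loops around the center. Each is a one-to-one image of the whole ring.*
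2. *If $\Phi_n^-<\Phi_*<\Phi_n^+$, it is one simple closed curve, a crescent, that does not enclose the center. It occupies $|\alpha|\le\alpha_*$ and images the arc $|\varphi|<\varphi_*$ twice, where*

$$\cos\alpha_*=\cot\theta_0\cot\Phi_*,\qquad\cos\varphi_*=\frac{(-1)^n\cos\Phi_*}{\sin\theta_0}.\tag{16}$$

3. *If $\Phi_*<\Phi_n^-$, it is absent.*

*At $\Phi_*=\Phi_n^-$ the image is a point, and at $\Phi_*=\Phi_n^+$ the two loops touch at $\alpha=\pi$. For finite $\Phi_*$, the highest order is*

$$n_{\max}=\Big\lfloor\frac{\Phi_*+\theta_0}{\pi}-\frac12\Big\rfloor,\tag{17}$$

*and only this order can be a crescent.*

For the Buchdahl core, this establishes the pattern of Ref. [5] at every compactness, source radius, and inclination $0<\theta_0<\pi/2$. It also sharpens that pattern in three ways.

First, for $a\ge a_0$ the sequence of double loops is infinite precisely when $\sigma_s\ge\sigma_-$. A ring deeper in the core has finitely many images, despite the photon sphere.

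Second, the tips of a crescent are smooth folds, even when they look like cusps. Indeed, Eq. (14) shows that $\alpha_*-|\alpha|$ is proportional to $(b-b_*)^2$ to leading order.

Third, $\Phi_*$ does not depend on the inclination, so neither does $\tan\theta_0\cos\alpha_*$. This can be compared with Table II of Ref. [5]. At $a=1.0$, the listed cutoff angles $76^\circ$ and $38^\circ$, for $\theta_0=80^\circ$ and $60^\circ$, give $1.37$ and $1.36$. At $a=1.2$, the entry for $80^\circ$ gives $\Phi_*\approx3\pi+19^\circ$. Equation (17) then requires $n_{\max}=2$ at $60^\circ$, so the value $3$ listed there appears to be a misprint.

We next determine how fast images accumulate as the photon sphere forms. Let $x=\ln\bar r$, and let $\lambda=\frac12d^2v/dx^2$ at the minimum of $v$. We denote by $\mathbf K(u)$ the complete elliptic integral of the first kind with parameter $u$.

**Theorem 3.** *For the Buchdahl core, fix $M$ and a source radius $\bar r_s>\bar r_0$. As $a$ increases to $a_0$,*

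$$\Phi_*=C\,(v_0\lambda)^{-1/4}+O(1),$$

$$C=2^{3/2}\,3^{1/4}\max_{|y|<1}\Big[(1-y^2)^{1/4}\,\mathbf K\Big(\frac12+\frac{\sqrt3}{4}y\Big)\Big]\approx7.277.\tag{18}$$

*Consequently,*

$$n_{\max}=C_B\,(a_0-a)^{-1/4}+O(1),\qquad C_B\approx2.75,$$

*where $C_B$ is independent of the source radius and the inclination.*

Appendix A gives the proof and the exact value of $C_B$. Reference [11] treats the divergence in $b$ at an exactly degenerate photon sphere. Theorem 3 instead concerns the finite peak before that sphere exists. The growth is slow: asymptotically, doubling the number of images requires reducing $a_0-a$ by a factor of 16.

Finally, we ask whether energy conditions could replace the single-core hypothesis. With a regular center and no photon sphere, continuity always supplies at least two rays for each sweep between $\pi$ and the maximum. It gives no upper bound, and none exists.

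**Theorem 4.** *Fix positive integers $k$ and $n_1$ and an inclination $\theta_0$. There is a smooth, asymptotically flat perfect fluid with strictly decreasing density, $0<p<\rho$, and no photon sphere, that has the following property. For a suitable source ring, every image of order $1\le n\le n_1$ contains at least $2k$ disjoint compact sets, each surrounding the center of the screen.*

The construction, given in Appendix B, nests $k$ Buchdahl cores of widely different sizes. Since $0<p<\rho$, the null, weak, strong, and dominant energy conditions all hold.

## VI. Conclusions and discussion

We have shown that double loops and crescents follow from one property of the optical curvature. Identity (13) makes every stationary point of the swept angle a nondegenerate maximum, and this determines the images of all orders. Identity (3) connects the curvature property to the matter. It covers the Buchdahl family as the equality case of the Beig–Simon condition, along with all stars of concave density.

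This makes precise, for regular cores, the universality suggested in Ref. [5]. The pattern holds throughout the single-core class, but it does not follow from regularity and energy conditions. Three or more resolved loops of one order, from one ring, would exclude every transparent, static, spherical fluid satisfying (A) or (B). Within the class, the order and cutoff angle of a crescent measure $\Phi_*$ directly.

The single-core condition is sufficient, and we do not claim that it is necessary. Theorems 1 and 2 make no use of the field equations, so the condition can be tested for anisotropic matter or in other theories of gravity. Rotation, absorption, and the brightness of the loops lie outside this analysis.

## Appendix A: Near-critical growth of the peak

Since $dx=d\sigma/h$, the sweep is the integral of $(h^2/b^2-1)^{-1/2}dx$ over both legs. Let $X$ be $x$ minus its value at the minimum of $v$. At $a=a_0$ we have $\lambda>0$, by (5). By smoothness of Eq. (6), there is a small fixed $d>0$ such that

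$$v=(v_0+\lambda X^2)\,[1+O(|X|)]\qquad(|X|\le2d),$$

uniformly for $a<a_0$ near $a_0$. We choose $d$ so that the source lies beyond $X=2d$.

For a pericenter with $|X_P|\le d$, put

$$Q=\int_{X_P}^X(v_0+\lambda X'^2)\,dX'\ \ge\ \frac\lambda6(X-X_P)(X^2+X_P^2).\tag{A1}$$

Because $\ln(h/b)=\int v\,dX$, we have $h^2/b^2-1=2Q\,[1+O(|X|+|X_P|)]$ for $X\le2d$. By (A1), replacing the integrand by $(2Q)^{-1/2}$ causes an error $O((X-X_P)^{-1/2})$, whose integral is uniformly bounded.

For $X\ge2d$, the ratio $h/b$ is bounded away from $1$, and $h\ge\bar r$. The exact integral over this range is therefore uniformly bounded, and so is that of $(2Q)^{-1/2}$. With $z=X\sqrt{\lambda/v_0}$, we obtain

$$\Phi=\frac{\sqrt2}{(v_0\lambda)^{1/4}}\int_{z_P}^\infty\frac{dz}{\sqrt{z-z_P+(z^3-z_P^3)/3}}+O(1),\tag{A2}$$

uniformly for $|X_P|\le d$.

Set $t=z-z_P$ and $z_P=-y/\sqrt{1-y^2}$. The radicand is $\frac13t(t^2+2\beta Et+E^2)$, with $E^2=3/(1-y^2)$ and $\beta=-\sqrt3\,y/2$. The standard integral

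$$\int_0^\infty\frac{dt}{\sqrt{t(t^2+2\beta Et+E^2)}}=\frac{2}{\sqrt E}\,\mathbf K\Big(\frac{1-\beta}{2}\Big)$$

shows that the integral in (A2) equals

$$2\cdot3^{1/4}(1-y^2)^{1/4}\,\mathbf K\Big(\frac12+\frac{\sqrt3}{4}y\Big).$$

This expression vanishes as $y\to\pm1$. Its maximum is therefore attained at a finite $z_P$, corresponding to $X_P=O(\sqrt{v_0})$.

At $X_P=\pm d$, (A1) shows that $\Phi$ stays bounded. Thus $\Phi$ has an interior maximum in $|X_P|<d$, and by Theorem 1 this maximum is $\Phi_*$. Equation (18) follows.

Finally, $df/dx=-f(1-4f^2/a^2)$, which equals $-f/q$ at criticality. Equation (6) gives $v_0=c_0(a_0-a)+O((a_0-a)^2)$ and $\lambda=\lambda_0+O(a_0-a)$, with

$$c_0=\frac{2(q-1)}{a_0}\approx0.8429,\qquad \lambda_0=\frac{f_0^2}{2q^2}\Big[\frac{8(2f_0q'+q)}{a_0^2}-\frac{q''}{q}\Big]\approx0.5973.$$

Here $q$ and its derivatives are evaluated at $f_0$. Equation (17) then gives $C_B=C/[\pi(c_0\lambda_0)^{1/4}]$, which completes the proof of Theorem 3.

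## Appendix B: Nested dense cores

By Theorem 3, we can fix $a<a_0$ so that the maximal sweep for a source at infinity exceeds $(n_1+1)\pi$. This solution has $p/\rho\le a/[3(2-a)]<3/4$.

Let $(\rho_j,p_j,m_j)$ be its copy with core radius $R_j=\varepsilon^j$, for $j=1,\dots,k$, written as functions of the areal radius. Put

$$\rho=\sum_j\rho_j,\qquad A_j=\frac{m_j}{r},\qquad A=\sum_jA_j.$$

Up to factors bounded above and below independently of $\varepsilon$,

$$\rho_j\asymp\frac{R_j^3}{(r+R_j)^5},\qquad A_j\asymp\frac{R_jr^2}{(r+R_j)^3}.\tag{B1}$$

We also have $4\pi r^2p_j\le4\pi r^2\rho_j\le3A_j$. As $\varepsilon\to0$, the profiles $A_j$ separate in $\ln r$, so $1-2A$ stays bounded away from zero.

*The pressure.* Hydrostatic equilibrium reads

$$r\frac{dp}{dr}=-\mathcal F(\rho,p,A),\qquad\mathcal F=\frac{(\rho+p)(A+4\pi r^2p)}{1-2A}.$$

Writing $p=\sum_jp_j+\chi$, with $p\to0$ at infinity, we obtain

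$$\chi(r)=\int_r^\infty\Big[\mathcal F\Big(\rho,\sum_jp_j+\chi,A\Big)-\sum_j\mathcal F(\rho_j,p_j,A_j)\Big]\frac{dr'}{r'}.\tag{B2}$$

At $\chi=0$, the bracket is $O(\sum_{i\ne j}\rho_iA_j)$. For $|\chi|\le\rho$, its derivative in $\chi$ is $O(A)$.

For $i\ne j$, the quantity $A_j^{1/2}\rho_i/\rho$ tends to zero uniformly in $r$ as $\varepsilon\to0$. To see this, fix a large $\Lambda$. If $r/R_j\notin[\Lambda^{-1},\Lambda]$, then $A_j^{1/2}=O(\Lambda^{-1/2})$. Within that range, (B1) gives $\rho_i/\rho_j\to0$.

The density $\rho$ decreases, and the integrals of $A_j^{1/2}$ and $A$ against $dr/r$ are finite and independent of $\varepsilon$. The inhomogeneous term of the Volterra equation (B2) is therefore $o(1)\rho(r)$. Picard iteration converges to a solution with

$$|\chi|\le o(1)\,\rho\qquad\text{uniformly in }r.$$

For small $\varepsilon$, this gives $p<\rho$. It also gives $\rho+p>0$ and $A+4\pi r^2p>0$, so $p$ decreases to zero and is positive. The pressure is bounded at the center and $\rho$ is smooth in $r^2$, so the center is regular. The decay (B1) gives asymptotic flatness.

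*The rays.* The field equations give

$$v=\frac{1-3A-4\pi r^2p}{\sqrt{1-2A}},\qquad\frac{d\ln h}{d\ln r}=\frac{v}{\sqrt{1-2A}}.$$

Let $v_j$ denote $v$ for the $j$th core alone. Then $v-1-\sum_j(v_j-1)\to0$ uniformly. Since $a<a_0$, the function $v$ has a positive lower bound for small $\varepsilon$, and there is no photon sphere.

Place the source at $r=1$. Formula (9) now represents each entire leg, with a uniformly bounded integrand. Dominated convergence gives two limits as $\varepsilon\to0$.

- If the pericenter is that of the maximally deflected ray of the $j$th core alone, then $\Phi$ tends to that ray's sweep, which exceeds $(n_1+1)\pi$.
- If the pericenter is $r=\varepsilon^{j+1/2}$, with $j=0,\dots,k$, then $\Phi\to\pi$.

For small $\varepsilon$, we thus obtain $2k+1$ ordered impact parameters at which $\Phi$ lies alternately below $\Phi_1^-$ and above $\Phi_{n_1}^+$. They bound $2k$ annuli on the screen. For $1\le n\le n_1$, the continuous function $\Phi(b)-n\pi-\gamma(\alpha)$ has opposite signs on the two boundary circles of each annulus. Its zero set in that annulus is compact, separates the two circles, and belongs to the image of order $n$. This proves Theorem 4.

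## References

[1] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019); **930**, L12 (2022).

[2] V. Cardoso and P. Pani, Living Rev. Relativ. **22**, 4 (2019).

[3] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

[4] G. Gyulchev, J. Kunz, P. Nedkova, T. Vetsov, and S. Yazadjiev, arXiv:2003.06943.

[5] T. Igata, M. Omamiuda, and Y. Takamori, arXiv:2502.11755.

[6] H. A. Buchdahl, Astrophys. J. **140**, 1512 (1964).

[7] T. Angelov, R. Bekir, G. Gyulchev, P. Nedkova, and S. Yazadjiev, arXiv:2611.18862.

[8] Z. Fan, S. Guo, and X. Wang, arXiv:2611.18700.

[9] W. Hasse and V. Perlick, arXiv:gr-qc/0108002.

[10] R. Shaikh, P. Banerjee, S. Paul, and T. Sarkar, arXiv:1903.08211.

[11] T. Igata, T. Sasaki, and N. Tsukamoto, arXiv:2603.08778.

[12] O. Yu. Tsupko, F. Aratore, and V. Perlick, arXiv:2510.22804.

[13] S. R. Dolan and T. Stratton, arXiv:1702.06127.

[14] G. W. Gibbons and M. C. Werner, Classical Quantum Gravity **25**, 235009 (2008).

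[15] M. Tanaka, T. Akamatsu, R. Sinclair, and M. Yamaguchi, arXiv:2202.00853.

[16] P. Korman, Y. Li, and T. Ouyang, Proc. R. Soc. Edinburgh A **126**, 599 (1996).

[17] R. Beig and W. Simon, Commun. Math. Phys. **144**, 373 (1992).

[18] T. Igata and Y. Takamori, Phys. Rev. D **105**, 124029 (2022).
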